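# A short proof of the densest subgraph limit in sparse random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anantharam and Salez proved Hajek's conjecture on the maximum subgraph density of sparse random graphs by relaxing a load balancing problem and following the response functions of subtrees as the relaxation is removed. We give a shorter proof of their three theorems, in the same generality, that uses neither device. A balanced allocation on a unimodular graph is obtained by minimizing one convex functional. The fixed-point formula on Galton–Watson trees is obtained from two monotone runs of a scalar recursion: upward with a local set of vertices pinned, then downward with that set released.

## 1. Introduction

Consider a finite simple graph $G=(V,E)$ in which each edge shares one unit of load between its two ends. An *allocation* specifies the share $\theta(i,o)\in[0,1]$ that the edge $\{i,o\}$ gives to $o$, so that $\theta(i,o)+\theta(o,i)=1$. The *load* of $o$ is $\partial\theta(o)=\sum_{i\sim o}\theta(i,o)$. The allocation is *balanced* when, along every edge,
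$$\partial\theta(i)<\partial\theta(o)\quad\Longrightarrow\quad\theta(i,o)=0.$$
Hajek [12] showed that balanced allocations exist and all produce the same loads. We write $\mathcal L_G$ for the law of the balanced load at a uniformly chosen vertex.

The number $|E[S]|$ of edges inside a set $S\subseteq V$ is at most the total load of $S$. Equality holds when $\theta$ is balanced and $S$ is the set of vertices of maximal load. That set is therefore a densest subgraph, and
$$\varrho(G):=\max_{\varnothing\ne S\subseteq V}\frac{|E[S]|}{|S|}=\max_{o\in V}\partial\theta(o).\tag{1.1}$$

Hajek conjectured that $\mathcal L_G$ and $\varrho(G)$ converge on sparse Erdős–Rényi graphs, with limits described by a distributional fixed-point equation. Anantharam and Salez [4] proved this, and extended it to random graphs with prescribed degrees. This paper gives a simpler proof of their results.

## 2. Local weak convergence

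We use the framework of [2, 3, 5], mostly in the notation of [4].

**Rooted graphs.** Let $\mathcal G_\star$ and $\mathcal G_{\star\star}$ be the spaces of connected, locally finite graphs, up to isomorphism, rooted respectively at a vertex and at an oriented edge. Two elements are close when large balls around their roots are isomorphic. We usually omit the graph and write $f(o)$ for $f(G,o)$ and $\xi(i,o)$ for $\xi(G,i,o)$. Set
$$\partial\xi(o)=\sum_{i\sim o}\xi(i,o),\qquad \xi^*(i,o)=\xi(o,i),\qquad \widehat f(i,o)=f(i)\wedge f(o).$$

**Local functions.** A function or set is *local* if it is determined by the ball of some fixed radius around the root. Local functions are continuous. Local sets form an algebra that generates the Borel $\sigma$-field. Hence, under any finite measure, Borel sets can be approximated in measure by local sets, and $[0,1]$-valued Borel functions can be approximated in $L^1$ by $[0,1]$-valued local functions.

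**Unimodularity.** A probability measure $\mu$ on $\mathcal G_\star$ induces a measure $\vec\mu$ on $\mathcal G_{\star\star}$ through $\int\xi\,d\vec\mu=\int\partial\xi\,d\mu$. Its total mass is the mean root degree $\deg(\mu)$. One calls $\mu$ *unimodular* if $\int\xi\,d\vec\mu=\int\xi^*\,d\vec\mu$ for all Borel $\xi\ge0$. Let $\mathcal U$ be the set of unimodular laws with $\deg(\mu)<\infty$.

**Local weak limits.** For a finite graph $G$, let $U(G)\in\mathcal U$ be the law of the component of a uniform vertex, rooted at that vertex. A sequence $(G_n)$ has *local weak limit* $\mu$ if $U(G_n)\to\mu$ weakly.

**Unimodular Galton–Watson trees.** Let $\pi$ be a law on $\{0,1,2,\dots\}$ with mean $d\in(0,\infty)$, and define $\widehat\pi$ by
$$(k+1)\pi_{k+1}=d\,\widehat\pi_k.\tag{2.1}$$
Throughout, $D\sim\pi$ and $\widehat D\sim\widehat\pi$, and $\widehat{\mathbb T}$ is a Galton–Watson tree with offspring law $\widehat\pi$. Attaching $D$ independent copies of $\widehat{\mathbb T}$ to a new root gives a tree with law $\mu=\mathrm{UGWT}(\pi)\in\mathcal U$.

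For an edge $\{i,o\}$ of a tree $T$, let $T_{i\to o}$ be the component of $i$, rooted at $i$, after the edge is deleted. By (2.1), the trees $T_{i\to o}$ and $T_{o\to i}$ are independent copies of $\widehat{\mathbb T}$ under $\vec\mu/d$.

**The pairing model.** Let $\mathbf d_n=(d_n(1),\dots,d_n(n))$ be nonnegative integers with even sum. To form $\mathbb G[\mathbf d_n]$, give $d_n(i)$ half-edges to vertex $i$, match all half-edges uniformly, and erase loops and multiple edges. Suppose that
$$\frac1n\#\{i:d_n(i)=k\}\longrightarrow\pi_k\qquad\text{for every }k,\tag{2.2}$$
and that $\frac1n\sum_i d_n(i)^2$ is bounded. It is classical that $U(\mathbb G[\mathbf d_n])\to\mathrm{UGWT}(\pi)$ in probability. The same holds for the Erdős–Rényi graph with $\lfloor\alpha n\rfloor$ edges, $\alpha>0$, with $\pi=\mathrm{Poisson}(2\alpha)$. See [6, 14].

## 3. Results

The three theorems below are those of [4]. A *Borel allocation* is a Borel map $\Theta:\mathcal G_{\star\star}\to[0,1]$ with $\Theta+\Theta^*=1$. It is *balanced on* $\mu$ if $\Theta(i,o)=0$ holds $\vec\mu$-a.e. on $\{\partial\Theta(i)<\partial\Theta(o)\}$. For $t\in\mathbb R$ and Borel $f:\mathcal G_\star\to[0,1]$, put
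$$H_t(f)=\frac12\int\widehat f\,d\vec\mu-t\int f\,d\mu.$$

**Theorem 1.** *Let $\mu\in\mathcal U$.*

Existence and optimality. *Some Borel allocation $\Theta_0$ is balanced on $\mu$. For a Borel allocation $\Theta$, the following are equivalent:*

- (i) *$\Theta$ is balanced on $\mu$;*
- (ii) *$\Theta$ minimizes $\int\phi(\partial\Theta)\,d\mu$ for some strictly convex $\phi:[0,\infty)\to\mathbb R$;*
- (iii) *$\Theta$ minimizes $\int\phi(\partial\Theta)\,d\mu$ for every convex $\phi:[0,\infty)\to\mathbb R$;*
- (iv) *$\partial\Theta=\partial\Theta_0$ holds $\mu$-a.e.*

Continuity. *Let $\mathcal L_\mu$ be the law of $\partial\Theta_0$ under $\mu$. If $(G_n)$ has local weak limit $\mu$, then $\mathcal L_{G_n}\to\mathcal L_\mu$ weakly.*

Variational characterization. *For every $t\in\mathbb R$,*
$$\Psi_\mu(t):=\int(x-t)^+\,d\mathcal L_\mu(x)=\max_{f:\mathcal G_\star\to[0,1]\text{ Borel}}H_t(f).$$

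In (ii) the minimum is understood to be finite. This convention is implicit in [4], and it is needed because an identically infinite functional is minimized by every allocation.

Write $[x]_0^1=\min(x^+,1)$. Given a law $Q$ on $[0,1]$, let $\xi_1,\xi_2,\dots$ be i.i.d. with law $Q$, independent of $D$ and $\widehat D$. Let $F_{\pi,t}(Q)$ be the law of $[1-t+\xi_1+\dots+\xi_{\widehat D}]_0^1$.

**Theorem 2.** *If $\mu=\mathrm{UGWT}(\pi)$, then for every $t\in\mathbb R$,*
$$\Psi_\mu(t)=\max_{Q=F_{\pi,t}(Q)}\Big\{\frac d2\,\mathbb P(\xi_1+\xi_2>1)-t\,\mathbb P(\xi_1+\dots+\xi_D>t)\Big\}.$$

Let $\varrho(\mu)=\sup\{t:\Psi_\mu(t)>0\}$, the essential supremum of $\partial\Theta_0$.

**Theorem 3.** *Assume (2.2), with $\pi_0+\pi_1<1$. Assume also that for some $\gamma>0$,*
$$\lambda:=\sup_n\frac1n\sum_{i=1}^n e^{\gamma d_n(i)}<\infty.$$
*Then $\varrho(\mathbb G[\mathbf d_n])\to\varrho(\mathrm{UGWT}(\pi))$ in probability.*

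The proof also covers the Erdős–Rényi graph; see the end of Section 9.

## 4. Proof ingredients and related work

**The earlier proofs.** Balanced loads on an infinite graph need not be unique [13]. To get around this, Anantharam and Salez construct $\varepsilon$-balanced allocations by a fixed-point theorem, a contraction estimate and a degree truncation. They then prove convergence in $L^2$ as $\varepsilon\to0$ [4, Sections 5–6]. For Theorem 2 they introduce baseloads and response functions, prove nonexpansion and weak uniqueness, and pass to the limit in a recursion for inverse response functions [4, Sections 8–9]. The extension to hypergraphs by Delgosha and Anantharam [8], the only other proof we know of, also uses a relaxation and baseloads. None of these steps is needed below.

**Convexity and duality.** We minimize a convex cost directly over Borel allocations, as Hajek [12] does on finite graphs. The duality inequality in Proposition 5.3 is that of [4, Proposition 7.1]; compare Charikar's linear program [7]. Continuity follows because both sides of the duality can be approximated by local objects. Approximating measurable solutions by local ones is a familiar idea; see [3, 11].

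**Monotone iteration.** The hard half of Theorem 2 is to find a fixed point of sufficiently large value. We use a zero-temperature Bethe functional; see [17] for such functionals, and [10] for their form on unimodular trees. Monotone iteration is a standard tool for ferromagnetic models [9]. Koehler [15] used the behavior of the Bethe functional on sub- and supersolutions to analyze belief propagation for finite ferromagnetic Ising models. Proposition 7.1 adapts that idea.

**Pinning and releasing.** The step that we believe to be new is Proposition 7.2. It turns any local set into an exact solution of the recursion, with no loss of value. On a tree, each value of this solution depends only on the subtree behind its edge, so the solution is endogenous in the sense of [1]. This supplies the independence required in Theorem 2.

**What is retained.** The easy half of Theorem 2 follows [4, Proposition 10.1], and (7.1) is a variant of [4, Lemma 10.1]. Section 9 is the first-moment argument of [4], with a more direct count. All of these are proved here, and no result of [4] is assumed.

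## 5. Convexity and duality

Fix $\mu\in\mathcal U$.

**Lemma 5.1.** *For a Borel allocation $\Theta$ and a bounded Borel $f:\mathcal G_\star\to\mathbb R$,*
$$\int f\,\partial\Theta\,d\mu\ \ge\ \frac12\int\widehat f\,d\vec\mu.$$
*Equality holds if and only if $\Theta(i,o)=0$ holds $\vec\mu$-a.e. on $\{f(i)<f(o)\}$. In particular, $\int\partial\Theta\,d\mu=\deg(\mu)/2$.*

*Proof.* Since $f(o)=\widehat f(i,o)+(f(o)-f(i))^+$, the left-hand side equals
$$\int\widehat f\,\Theta\,d\vec\mu+\int\big(f(o)-f(i)\big)^+\,\Theta(i,o)\,d\vec\mu.$$
By unimodularity, the first term is $\frac12\int\widehat f\,(\Theta+\Theta^*)\,d\vec\mu=\frac12\int\widehat f\,d\vec\mu$. ∎

**Proposition 5.2.** *There is a Borel allocation $\Theta_0$ that is balanced on $\mu$.*

*Proof.* The Borel allocations form a nonempty bounded convex subset of $L^2(\vec\mu)$. This set is closed. Indeed, reversal is an isometry, so a limit $\Theta$, which we may take $[0,1]$-valued, agrees a.e. with the allocation $(\Theta+1-\Theta^*)/2$.

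On this set, $J(\Theta)=\int e^{-\partial\Theta}\,d\mu$ is convex. It is also continuous, since $|J(\Theta)-J(\Theta')|\le\int|\Theta-\Theta'|\,d\vec\mu$. By weak compactness and weak lower semicontinuity, $J$ has a minimizer $\Theta_0$.

Put $f=-e^{-\partial\Theta_0}$. Let $\Theta(i,o)$ be $0$, $\frac12$ or $1$ according as $f(i)$ is less than, equal to or greater than $f(o)$. The derivative of $J$ at $\Theta_0$ in the direction $\Theta-\Theta_0$ is $\int f\,(\partial\Theta-\partial\Theta_0)\,d\mu$, and it is nonnegative. Applying Lemma 5.1 to $\Theta$ gives
$$\int f\,\partial\Theta_0\,d\mu\le\int f\,\partial\Theta\,d\mu=\frac12\int\widehat f\,d\vec\mu.$$
So $\Theta_0$ also achieves equality in the lemma. As $f$ is a strictly increasing function of $\partial\Theta_0$, this says that $\Theta_0$ is balanced. ∎

Let $\mathcal A$ be the family of local sets $A\subseteq\mathcal G_\star$ such that the root degree is bounded on the complement $A^c$.

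**Proposition 5.3.** *Let $t\in\mathbb R$. Every Borel allocation $\Theta$ and every Borel $f:\mathcal G_\star\to[0,1]$ satisfy*
$$\int(\partial\Theta-t)^+\,d\mu\ \ge\ H_t(f),\tag{5.1}$$
*with equality if $\Theta$ is balanced and $f=\mathbf 1_{\{\partial\Theta>t\}}$. Moreover,*
$$\Psi_\mu(t)=\inf_{\Theta\text{ local allocation}}\int(\partial\Theta-t)^+\,d\mu=\sup_{A\in\mathcal A}H_t(\mathbf 1_A).\tag{5.2}$$

*Proof.* For (5.1), integrate $(\partial\Theta-t)^+\ge(\partial\Theta-t)f$ and apply Lemma 5.1. Both steps are equalities in the stated case.

For (5.2), it remains to approximate the optimizers $\Theta_0$ and $A_0=\{\partial\Theta_0>t\}$. Take $[0,1]$-valued local functions $g_n\to\Theta_0$ in $L^1(\vec\mu)$. The local allocations $(g_n+1-g_n^*)/2$ have the same limit, so their loads tend to $\partial\Theta_0$ in $L^1(\mu)$.

Next take local sets $A_n$ with $\mu(A_n\triangle A_0)\to0$. After adding $\{\deg(o)>n\}$ to $A_n$, we may assume $A_n\in\mathcal A$. By unimodularity and integrability of the degree,
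$$|H_t(\mathbf 1_{A_n})-H_t(\mathbf 1_{A_0})|\le\int_{A_n\triangle A_0}\big(\deg(o)+|t|\big)\,d\mu\longrightarrow0.\qquad∎$$

## 6. Proof of Theorem 1

Propositions 5.2 and 5.3 give existence and the variational characterization.

**Optimality.** We use the classical criterion for convex order [16]. If $X,Y\ge0$ have the same finite mean and $\mathbb E(X-t)^+\le\mathbb E(Y-t)^+$ for all $t$, then $\mathbb E\phi(X)\le\mathbb E\phi(Y)$ for every convex $\phi:[0,\infty)\to\mathbb R$.

All allocations have the same mean load. By Proposition 5.3, a balanced one minimizes $\int(\partial\Theta-t)^+d\mu$ for every $t$. Thus (i) implies (iii). Taking $\phi(x)=e^{-x}$ shows that (iii) implies (ii).

Under (ii), both $\Theta$ and $\Theta_0$ are minimizers. By strict convexity, their average would do strictly better unless (iv) holds.

Finally, assume (iv) and put $f=-e^{-\partial\Theta_0}$. Then $\int f\,\partial\Theta\,d\mu=\int f\,\partial\Theta_0\,d\mu$, so Lemma 5.1 shows that $\Theta(i,o)=0$ a.e. on $\{\partial\Theta_0(i)<\partial\Theta_0(o)\}$. By unimodularity, $\partial\Theta=\partial\Theta_0$ at both ends of almost every edge. This gives (i).

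**Continuity.** Mean degrees need not converge under local weak convergence, so we work with lower tails. For $\nu\in\mathcal U$, set
$$\Lambda_\nu(t)=\int(t-x)^+\,d\mathcal L_\nu(x)=\Psi_\nu(t)+t-\tfrac12\deg(\nu).$$
Adding $t-\frac12\deg(\nu)$ to each term of (5.2) yields
$$\Lambda_\nu(t)=\inf_{\Theta\text{ local allocation}}\int(t-\partial\Theta)^+\,d\nu=\sup_{A\in\mathcal A}\int_{A^c}\Big(t-\sum_{i\sim o}\frac{1+\mathbf 1_A(i)}2\Big)\,d\nu.$$
The last expression uses unimodularity and the identity $2(1-ab)=(1+a)(1-b)+(1-a)(1+b)$, with $a=\mathbf 1_A(i)$ and $b=\mathbf 1_A(o)$.

In both expressions, we integrate bounded local functions that do not depend on $\nu$. Hence $\nu\mapsto\Lambda_\nu(t)$ is both an infimum and a supremum of continuous functions on $\mathcal U$. It is therefore continuous.

The function $\Lambda_\nu$ is convex, and its right derivative is the distribution function of $\mathcal L_\nu$. Pointwise convergence of convex functions implies convergence of their right derivatives wherever the limit is differentiable. So $\nu\mapsto\mathcal L_\nu$ is weakly continuous on $\mathcal U$.

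For a finite graph $G$, a Borel allocation balanced on $U(G)$ induces a balanced allocation on $G$. Thus $\mathcal L_{U(G)}=\mathcal L_G$, and the theorem follows. ∎

## 7. Monotone iteration

Fix $\mu\in\mathcal U$. For a bounded Borel *threshold* $\tau:\mathcal G_\star\to\mathbb R$ and a Borel $\xi:\mathcal G_{\star\star}\to[0,1]$, define
$$R_\tau\xi(i,o)=\Big[1-\tau(i)+\sum_{k\sim i,\ k\ne o}\xi(k,i)\Big]_0^1,$$
$$B_\tau(\xi)=\int(\partial\xi-\tau)^+\,d\mu-\frac12\int(\xi+\xi^*-1)^+\,d\vec\mu.$$
Note that $R_\tau\xi$ is nondecreasing in $\xi$ and nonincreasing in $\tau$. Inequalities between functions in this section hold everywhere.

For $x\in[0,1]$ and $y,u\in\mathbb R$, we have
$$x+[1-u+y]_0^1>1\quad\Longleftrightarrow\quad x>0\ \text{ and }\ x+y>u.\tag{7.1}$$
Indeed, both sides fail when $x=0$. When $x>0$, we have $1-x\in[0,1)$, so truncation does not affect whether a number exceeds $1-x$.

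**Proposition 7.1.** *Suppose that $R_\tau\xi\ge\xi$, or that $R_\tau\xi\le\xi$. Then the iterates $R_\tau^n\xi$ converge pointwise to a fixed point $R_\tau^\infty\xi$ of $R_\tau$, and in both cases*
$$B_\tau(R_\tau^\infty\xi)\ge B_\tau(\xi).$$

*Proof.* We drop the subscript. The iterates form a monotone sequence, so they converge. The limit is a fixed point because degrees are finite. Every iterate satisfies the hypothesis, and $B(R^n\xi)\to B(R^\infty\xi)$ by dominated convergence. It is therefore enough to prove $B(R\xi)\ge B(\xi)$.

Put $\eta=R\xi-\xi$ and $\xi_s=\xi+s\eta$ for $0<s<1$. Apply the identity $(a+b)^+-a^+=\int_0^1 b\,\mathbf 1_{\{a+sb>0\}}\,ds$ to both terms of $B$. By unimodularity, $\eta$ and $\eta^*$ contribute equally to the second term, so
$$B(R\xi)-B(\xi)=\int_0^1\!\!\int\eta(i,o)\Big(\mathbf 1_{\{\partial\xi_s(o)>\tau(o)\}}-\mathbf 1_{\{\xi_s(i,o)+\xi_s(o,i)>1\}}\Big)\,d\vec\mu\,ds.$$
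Wherever $\eta(i,o)\ne0$, we have $\xi_s(i,o)>0$. By (7.1), the integrand therefore equals
$$\eta(i,o)\Big(\mathbf 1_{\{\xi_s(i,o)+R\xi_s(o,i)>1\}}-\mathbf 1_{\{\xi_s(i,o)+\xi_s(o,i)>1\}}\Big).$$
If $\eta\ge0$, then $R\xi_s\ge R\xi\ge\xi_s$, and both factors are nonnegative. If $\eta\le0$, then $R\xi_s\le R\xi\le\xi_s$, and both are nonpositive. ∎

We now use this proposition once in each direction.

**Proposition 7.2.** *Let $t\in\mathbb R$ and let $A\subseteq\mathcal G_\star$ be local. There is a Borel $\xi:\mathcal G_{\star\star}\to[0,1]$ such that*
$$R_t\xi=\xi,\qquad B_t(\xi)\ge H_t(\mathbf 1_A),$$
*and such that $\xi(T,i,o)=h(T_{i\to o})$ on all trees $T$, for some Borel function $h$.*

*Proof.* *Pinning.* Set $\tau=t-|t|\mathbf 1_A$ and $\chi(i,o)=\mathbf 1_A(i)$. On $A$ we have $\tau\le0$, so $R_\tau\chi(i,o)=1$ whenever $\chi(i,o)=1$. Thus $R_\tau\chi\ge\chi$, and we may define $\zeta=R_\tau^\infty\chi$.

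Observe that $(\chi+\chi^*-1)^+=\widehat{\mathbf 1_A}$ and $\int_A\partial\chi\,d\mu=\int\widehat{\mathbf 1_A}\,d\vec\mu$. Hence
$$B_\tau(\zeta)\ge B_\tau(\chi)\ge\int_A(\partial\chi-\tau)\,d\mu-\frac12\int\widehat{\mathbf 1_A}\,d\vec\mu=H_t(\mathbf 1_A)+|t|\mu(A).$$

*Releasing.* Since $t\ge\tau$, we have $R_t\zeta\le R_\tau\zeta=\zeta$. We may therefore define the fixed point $\xi=R_t^\infty\zeta$. Using $(x-t)^+\ge(x-\tau)^+-(t-\tau)$, we obtain
$$B_t(\xi)\ge B_t(\zeta)\ge B_\tau(\zeta)-|t|\mu(A)\ge H_t(\mathbf 1_A).$$

*Dependence on the subtree.* Let $A$ be determined by balls of radius $r\ge1$. Given a tree $T$, label each vertex $v$ by $\mathbf 1_A(T,v)$. By induction on $n$, the value $R_\tau^n\chi(v,w)$ is determined by the labelled subtree $T_{v\to w}$. The same is then true of $\zeta(v,w)$.

Now let $n\ge r$. The value $R_t^n\zeta(i,o)$ is computed from generations $0,\dots,n$ of $T_{i\to o}$ and from the values $\zeta(v,w)$, where $v$ is in generation $n$ and $w$ is its parent. These values involve only the labels of vertices in generations $n$ and beyond. The ball of radius $r$ around any such vertex lies inside $T_{i\to o}$.

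Hence $R_t^n\zeta(i,o)$ is determined by the *unlabelled* tree $T_{i\to o}$, and so is its limit $\xi(i,o)$. The resulting function $h$ is Borel, since it can be computed by attaching a leaf $o$ to the root $i$ and evaluating $\xi(i,o)$. ∎

## 8. Proof of Theorem 2

Fix $\mu=\mathrm{UGWT}(\pi)$ and $t\in\mathbb R$. For a law $Q$ on $[0,1]$, let $W(Q)$ be the expression in braces in Theorem 2. With $\Sigma=\xi_1+\dots+\xi_D$, set
$$\mathcal B(Q)=\mathbb E(\Sigma-t)^+-\frac d2\,\mathbb E(\xi_1+\xi_2-1)^+.$$
The theorem follows from the next two propositions.

**Proposition 8.1.** *Some solution of $Q=F_{\pi,t}(Q)$ satisfies $\mathcal B(Q)\ge\Psi_\mu(t)$.*

*Proof.* Given a local set $A$, take $\xi$ and $h$ from Proposition 7.2, and let $Q$ be the law of $h(\widehat{\mathbb T})$. The root of $\widehat{\mathbb T}$ carries $\widehat D$ independent copies of $\widehat{\mathbb T}$, so $R_t\xi=\xi$ gives $Q=F_{\pi,t}(Q)$. The descriptions of $\mu$ and $\vec\mu$ in Section 2 give
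$$\mathcal B(Q)=B_t(\xi)\ge H_t(\mathbf 1_A).$$
By (5.2), the supremum of $\mathcal B$ over fixed points is at least $\Psi_\mu(t)$.

Both $F_{\pi,t}$ and $\mathcal B$ are weakly continuous: condition on $\widehat D$ or $D$, and use dominated convergence with $d<\infty$. The laws on $[0,1]$ form a compact space. So the set of fixed points is compact, and the supremum is attained. ∎

**Proposition 8.2.** *Every solution of $Q=F_{\pi,t}(Q)$ satisfies $\mathcal B(Q)=W(Q)\le\Psi_\mu(t)$.*

*Proof.* Give the vertices in generation $n$ of $\widehat{\mathbb T}$ independent marks with law $Q$. Working towards the root, mark each earlier vertex by $[1-t+y]_0^1$, where $y$ is the sum of the marks of its children. Since $Q=F_{\pi,t}(Q)$, the laws of these marked trees of depth $n$ are consistent. Kolmogorov's extension theorem gives a fully marked tree $X$. Its root mark has law $Q$, and its root carries $\widehat D$ independent copies of $X$.

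Let $X_1,X_2,\dots$ be independent copies of $X$, independent of $D$, with root marks $\xi_1,\xi_2,\dots$. Attach $X_1,\dots,X_D$ to a new root $o$. The underlying tree has law $\mu$. For $k\le D$, let $X_k'$ be the marked tree obtained by deleting $X_k$ and giving $o$ the mark $\xi_k'=[1-t+\Sigma-\xi_k]_0^1$.

Given $D=j+1$, the tree $X_k'$ is independent of $X_k$ and has the law of $X$ conditioned on its root having $j$ children. So (2.1) gives, for every measurable $g\ge0$,
$$\mathbb E\sum_{k=1}^D g(X_k,X_k')=d\,\mathbb E\,g(X_1,X_2).\tag{8.1}$$

Put $I=\mathbf 1_{\{\xi_1+\xi_2>1\}}$ and $I_k=\mathbf 1_{\{\xi_k+\xi_k'>1\}}$. By (7.1), $I_k=\mathbf 1_{\{\xi_k>0,\ \Sigma>t\}}$. Using (8.1) and symmetry,
$$\mathbb E\big[\Sigma\,\mathbf 1_{\{\Sigma>t\}}\big]=\mathbb E\sum_{k=1}^D\xi_kI_k=d\,\mathbb E[\xi_1I]=\frac d2\,\mathbb E[(\xi_1+\xi_2)I].$$
Substituting this into the definition of $\mathcal B$ gives $\mathcal B(Q)=\frac d2\mathbb E[I]-t\,\mathbb P(\Sigma>t)=W(Q)$.

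Given two rooted trees $x,x'$, join their roots by an edge. Let $\vartheta(x,x')$ be the share of this edge that $\Theta_0$ gives to the root of $x'$, marks being ignored. Since $\vartheta(x,x')+\vartheta(x',x)=1$, the same reasoning gives
$$\mathbb E\big[\partial\Theta_0(o)\mathbf 1_{\{\Sigma>t\}}\big]\ge\mathbb E\sum_{k=1}^D\vartheta(X_k,X_k')I_k=d\,\mathbb E[\vartheta(X_1,X_2)I]=\frac d2\,\mathbb E[I].$$
Therefore $\Psi_\mu(t)\ge\mathbb E\big[(\partial\Theta_0(o)-t)\mathbf 1_{\{\Sigma>t\}}\big]\ge W(Q)$. ∎

## 9. Proof of Theorem 3

Assume the hypotheses of Theorem 3, and write $\mathbb G_n=\mathbb G[\mathbf d_n]$ and $\mu=\mathrm{UGWT}(\pi)$. We first exclude dense sets that are too small to be seen in the local limit.

**Proposition 9.1.** *For each $t>1$ there is $\delta>0$ such that, with probability tending to one, no vertex set $S$ of $\mathbb G_n$ has $1\le|S|\le\delta n$ and $|E[S]|\ge t|S|$.*

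*Proof.* Let $2m=\sum_i d_n(i)$. By (2.2), there is $c>0$ such that $m\ge cn$ for large $n$.

Fix a set $S$ with $k$ vertices and $s$ half-edges, and put $r=\lceil tk\rceil\le2tk$. If $|E[S]|\ge r$, then $r\le m$ and some $2r$ half-edges of $S$ are matched among themselves. For a given set of $2r$ half-edges, this has probability
$$\prod_{j=0}^{r-1}\frac{2r-1-2j}{2m-1-2j}\le\Big(\frac rm\Big)^r.$$
The number of such sets is $\binom s{2r}\le s^{2r}/(2r)!\le\gamma^{-2r}e^{\gamma s}$. Moreover,
$$\sum_{|S|=k}\ \prod_{i\in S}e^{\gamma d_n(i)}\le\frac{(\lambda n)^k}{k!}\le\Big(\frac{e\lambda n}k\Big)^k.$$
Put $C=2t/(c\gamma^2)$. For $k\le n/C$, the probability that some $k$-set spans at least $tk$ edges is thus at most
$$\Big(\frac{Ck}n\Big)^r\Big(\frac{e\lambda n}k\Big)^k\le\Big(e\lambda C^t\Big(\frac kn\Big)^{t-1}\Big)^k.\tag{9.1}$$
Choose $\delta\le1/C$ with $e\lambda C^t\delta^{t-1}\le\frac12$. The bound (9.1) is at most $2^{-k}$ for $k\le\delta n$, and it tends to zero for each fixed $k$. By dominated convergence, its sum over $1\le k\le\delta n$ tends to zero. ∎

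*Proof of Theorem 3.* We first check that $\varrho(\mu)\ge1$. If $\pi_1=0$, the mean load is $d/2\ge1-\pi_0>0$. The load vanishes when the root is isolated, so its essential supremum is at least $1$.

If $\pi_1>0$, pick $k\ge2$ with $\pi_k>0$. There are arbitrarily large finite trees with all degrees in $\{1,k\}$, and every rooting of such a tree is an atom of $\mu$. A tree on $N$ vertices has total load $N-1$, so $\varrho(\mu)\ge1-1/N$ for arbitrarily large $N$.

By Section 2 and Theorem 1, $\mathcal L_{\mathbb G_n}\to\mathcal L_\mu$ weakly in probability. If $t<\varrho(\mu)$, then $\mathcal L_\mu((t,\infty))>0$. With probability tending to one, some load then exceeds $t$, and $\varrho(\mathbb G_n)>t$ by (1.1).

If $t>\varrho(\mu)$, then $t>1$ and $\mathcal L_\mu([t,\infty))=0$. Take $\delta$ from Proposition 9.1. With probability tending to one, at most $\delta n$ vertices have load at least $t$. If in addition $\varrho(\mathbb G_n)\ge t$, the vertices of maximal load form a nonempty set of size at most $\delta n$ and density at least $t$. Proposition 9.1 therefore gives $\mathbb P(\varrho(\mathbb G_n)\ge t)\to0$. ∎

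For the Erdős–Rényi graph with $m=\lfloor\alpha n\rfloor$ edges, the probability that some $k$-set spans at least $r\ge k$ edges is at most
$$\binom nk\binom{k(k-1)/2}{r}\Big(\frac{2m}{n(n-1)}\Big)^r\le\Big(\frac{2e\alpha k}n\Big)^r\Big(\frac{en}k\Big)^k.$$
This has the form (9.1), so the same proof applies with $\pi=\mathrm{Poisson}(2\alpha)$.
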